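# Optimal IR-Improvement for DGLAP-CS Parton Showers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct new IR-improved Dokshitzer-Gribov-Lipatov-Altarelli-Parisi-Callan-Symanzik (DGLAP-CS) kernels for parton shower Monte Carlos (MC's). Like those of HERWIRI, they are non-negative and need no soft-gluon cut-off. They also reproduce the standard evolution to any prescribed order. They follow from subtracting the soft pole, multiplied by a Legendre polynomial of odd degree $m$, in a window $1-z<a$. Parton densities, the Drell-Yan $p_T$ spectrum and smooth multi-parton observables of an angular-ordered cascade then have errors $O(a^{m+1})$. In the leading-log cascade, all energy correlators with up to $m$ points are exact. For analytic observables the error is doubly exponentially small in the Sudakov exponent, and we prove that this rate is optimal among generators with non-negative weights. All results are analytic, and no MC data are reported.

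## I. Introduction

Percent-level predictions for the LHC reach the data through parton showers, so the technical error of a shower belongs in the precision budget. One source of this error is the soft pole $1/(1-z)$, which makes the branching rate infinite and is usually cut off. Ward, Joseph, Majhi and Yost [1] showed that a shower can be run without this cut-off. Their MC, HERWIRI, uses the kernels of Ref. [2], in which the pole becomes the integrable power $(1-z)^{\gamma-1}$; see Ref. [3] for later phenomenology. These kernels change the evolution, and they define a scheme that requires its own parton densities and hard cross sections.

Here we obtain integrable kernels with no such change of scheme. We measure the cost of a regularization by the Sudakov exponent $S$, where $e^{-S}$ is the probability that a quark does not radiate. Let $\eta=\int d\ln\mu^2\,C_F\alpha_s/\pi$. The worst error on normalized analytic observables, relative to the theory with no soft cut-off, behaves as follows at large $S$.

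| Regularization | Error |
|---|---|
| Factor $(1-z)^\gamma$, even with $\gamma$ adjustable | at least of order $1/S$ |
| Cut-off on $1-z$ | at least of order $e^{-S/\eta}$ |
| Kernels of this paper | at most $\exp(-c\,e^{S/2\eta})$ |
| Any generator with non-negative weights | at least $\exp(-C\,e^{S/2\eta})$ |

Section II reviews the existing regularizations and related mathematical work. Section III introduces the new kernels and bounds their effect on parton densities and single $Z$ production. Section IV gives the MC realization, the bound for multi-parton observables and the proof of optimality. Section V concludes.

For comparison we recall the present state of the art. Frixione and Webber [4] showed that a backward shower with a cut-off cannot reproduce the cut-off-independent densities that guide it; see also Ref. [5]. They proposed cut-off-dependent densities and computed the compensating hard corrections to the first non-trivial order. Markovian solutions of the evolution [6], the parton branching method [7] and the shower PDF2ISR [8] instead take a very small cut-off, $10^{-5}$ in the last two cases, and neglect terms linear in it. The soft region is known to matter for both the densities and the Drell-Yan spectrum [9].

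## II. Soft-Gluon Regularization

With $t=\ln\mu^2$ and the coupling included in the kernels, we write

$$
P_{ij}(z,t)=\delta_{ij}\left[\frac{A_i(t)}{(1-z)_+}+B_i(t)\,\delta(1-z)\right]+R_{ij}(z,t). \tag{1}
$$

Here $R_{ij}$ is integrable at $z=1$. At leading order $A_q=C_F\alpha_s/\pi$ and $A_G=C_G\alpha_s/\pi$.

Suppose that the leading-order real emission kernel of a quark is multiplied by $w(z)$. The moments of the quark's energy fraction and the Sudakov exponent are then

$$
\ln\langle x^{N-1}\rangle=-\frac\eta2\int_0^1dz\,w(z)\,\frac{1+z^2}{1-z}\,(1-z^{N-1}),\qquad
S=\frac\eta2\int_0^1dz\,w(z)\,\frac{1+z^2}{1-z}. \tag{2}
$$

A cut-off $1-z>\epsilon$ gives $S=\eta\ln(1/\epsilon)+O(1)$ and shifts $\ln\langle x\rangle$ by $\eta\epsilon+O(\epsilon^2)$. Its error is thus of order $e^{-S/\eta}$.

HERWIRI has $w=w_0(1-z)^\gamma$ with $\gamma=4C_F/\beta_0$, where $\beta_0=11-2n_f/3$. Let us allow both $w_0$ and $\gamma$ to be tuned. The ratio $\ln\langle x^2\rangle/\ln\langle x\rangle$ is the mean of $1+z$ with weight $(1+z^2)(1-z)^\gamma$. It is independent of $w_0$, and its $\gamma$-derivative is the covariance of $z$ and $\ln(1-z)$, which is strictly negative. A small error $\delta$ in both moments therefore requires $\gamma=O(\delta)$ and then $w_0\simeq1$. This makes $S$ at least of order $1/\delta$.

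Our remedy is to preserve several moments of the soft spectrum. This idea is due to Tankov [10] and to Kohatsu-Higa, Ortiz-Latorre and Tankov [11], who used it to obtain high-order schemes for equations driven by a Lévy process. Hackmann and Kuznetsov [12] used Gaussian quadrature to obtain geometrically convergent approximations to Laplace exponents of such processes. Those works treat a single trajectory. We add a bounded kernel in closed form at every odd order, error bounds for a branching cascade that are uniform in the order and the multiplicity, pointwise bounds for densities, and a lower bound for arbitrary generators.

## III. Legendre IR-Improved DGLAP-CS Theory

Let $m$ be odd, $n=m+1$ and $0<a\le1/2$. In terms of the Legendre polynomial $p_m$, define

$$
L_m(v)=p_m(1-2v)=\frac1{m!}\frac{d^m}{dv^m}\,[v(1-v)]^m .
$$

Then $L_m(0)=1$, and on $[0,1]$ we have $|L_m|\le1$ and $|L_m'|\le m(m+1)$. These and the other classical identities used below are in Ref. [13]. The new kernels are

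$$
P'_{ij}(z,t)=P_{ij}(z,t)-\delta_{ij}\,A_i(t)\left[\frac{L_m(u/a)}{u}\,\Theta(a-u)\right]_+,\qquad u=1-z . \tag{3}
$$

Real emissions with $u>a$ are untouched. Inside the window, the pole $1/u$ becomes the polynomial $[1-L_m(u/a)]/u$. The subtraction acts on a test function $g(u)$ through

$$
D[g]=\int_0^a\frac{du}{u}\,L_m(u/a)\,[g(u)-g(0)] . \tag{4}
$$

We first establish four properties of these kernels.

**(a) The rate is finite.** With $H_m=\sum_{k=1}^m1/k$,

$$
\int_0^a\frac{du}{u}\,[1-L_m(u/a)]=2H_m . \tag{5}
$$

Indeed, the Christoffel-Darboux formula reads $(L_{k-1}-L_k)/v=(2/k)\sum_{j<k}(2j+1)L_j$. Its integral over $[0,1]$ is $2/k$, and summing over $k\le m$ gives (5), for either parity of $m$.

**(b) The subtraction is of order $a^n$.** We have

$$
|D[g]|\le c_m\,\frac{a^n}{n!}\,\max_{[0,a]}|g^{(n)}|,\qquad c_m=\frac{(m!)^2}{(2m+1)!}\le4^{-m}. \tag{6}
$$

To see this, write $D[g]=\int_0^1L_mh\,dv$ with $h(v)=a\int_0^1g'(avs)\,ds$. Integrating by parts $m$ times gives $D[g]=\frac{(-1)^m}{m!}\int_0^1[v(1-v)]^mh^{(m)}dv$. Now use $|h^{(m)}|\le a^n\max|g^{(n)}|/n$ and $\int_0^1[v(1-v)]^mdv=c_m$.

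In particular, $D$ annihilates polynomials of degree at most $m$. The anomalous dimensions for $N=1,\dots,m+1$ are therefore unchanged, and the flavor and momentum sum rules are preserved.

**(c) The kernels are non-negative.** We claim that, for odd $m$,

$$
L_m(v)\le1-v/2,\qquad 0\le v\le1 . \tag{7}
$$

For $m=1$ this holds because $L_1=1-2v$. For $m\ge3$, Laplace's integral gives

$$
|p_m(\cos\vartheta)|\le\frac1\pi\int_0^\pi(1-\sin^2\vartheta\sin^2\varphi)^{m/2}d\varphi\le1-\tfrac12\sin^2\vartheta .
$$

Hence $L_m\le1-2v(1-v)$, which proves (7) for $v\le3/4$. For $v>3/4$, take three unit vectors $e_i$ with mutual scalar products $2v-1$. The addition theorem gives $0\le\sum_{i,j}p_m(e_i\cdot e_j)=3+6p_m(2v-1)$. Thus $L_m(v)=-p_m(2v-1)\le1/2$, and (7) follows.

Real emission is consequently non-negative in the window whenever

$$
u\,P_{ii}(1-u,t)\ge A_i(t)\left(1-\frac u{2a}\right),\qquad 0<u\le a . \tag{8}
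$$

The leading-order quark and gluon kernels both satisfy $uP_{ii}/A_i\ge1-u$. We consider them with two choices of the coupling.

- *Case F.* The coupling depends only on the evolution variable. Then (8) holds for every $a\le1/2$.
- *Case R.* The coupling is the one-loop $\alpha_s(k_0^2+k_T^2)$, with $k_0\ge2\Lambda$. Here $k_T\le uQ$ is the transverse momentum of the branching and $Q$ is the hard scale. The residue is $A_i=C_i\alpha_s(k_0^2)/\pi$. Since $\ln(1+y^2)\le y$ for $y\geq0$, condition (8) holds if $1/(2a)\ge1+Q/[k_0\ln(k_0^2/\Lambda^2)]$.

**(d) The rate is within $2\ln2$ of the least possible.** Let $m=2k+1$. Let $\nu$ be any non-negative measure on $(0,1]$ with the same moments of orders $1,\dots,m$ as $dv/v$. The polynomial $q=(L_k+L_{k+1})/[2(1-v)]$ has degree $k$ and $q(0)=1$. Then $1-(1-v)q^2$ has degree $m$, vanishes at $0$ and is at most $1$. It follows that

$$
\int d\nu\ \ge\ \int_0^1\frac{dv}{v}\,[1-(1-v)q]+\int_0^1dv\,(1-v)q\,\frac{1-q}{v}=H_k+H_{k+1}.
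$$

The first integral is given by (5), and the second vanishes by orthogonality. The rate (5) exceeds this bound by $2(H_{2k+2}-H_{k+1})<2\ln2$.

We turn to the parton densities, including their transverse recoil. In impact parameter space, the angular-ordered evolution equation of Ref. [7] with no soft cut-off is

$$
\partial_tF_i(x,b,t)=\sum_j\int_0^1\frac{dz}{z}\,P_{ij}(z,t)\,J_0\big((1-z)\mu b\big)\,F_j(x/z,b,t), \tag{9}
$$

where $F_j=0$ for $x>1$. We evolve from $\mu_0$ to $Q$, starting from $f_i(x)e^{-q_s^2b^2/4}$, where $q_s$ is the intrinsic transverse momentum. At $b=0$ this is the DGLAP-CS equation. Let $F'$ be the solution with the kernels (3) and the same input.

We assume that $A_i\ge0$ and $B_i$ are bounded. We also assume that $R_{ij}(e^{-s},t)$ and $f_i(e^{-s})$ are analytic for $s\ne0$, $|\arg s|\le\pi/4$, where they obey

$$
|R_{ij}|\le C|s|^{-1/2}e^{\omega|s|},\qquad |f_i|\le C|s|^{\beta}e^{\omega|s|} \tag{10}
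$$

for some $\omega,\beta>0$. This covers inputs that are sums of terms $x^{\alpha}(1-x)^{\beta}$, and the $\overline{\rm MS}$ kernels through three loops, which are built from harmonic polylogarithms [14]. It also covers case R, because $|\arg(1-e^{-s})|\le\pi/4$ in the sector.

**Result 1.** *Let $N_0=2\omega+2$. There is a constant $C$, independent of $a$, $m$, $b$ and $x\in(0,1)$, such that at the scale $Q$*

$$
|F'_i-F_i|\le x^{-N_0}\,[n(2+Qb)]^{C}\,e^{-q_s^2b^2/4}\left[\Big(\frac{Ca}{1-x}\Big)^{n}+\frac{(CaQb)^n}{n!}+x^{1/a}\right]. \tag{11}
$$

*Proof.* We use Mellin inversion. Put $\kappa=\mu b$, $\chi=Qb$ and $N=\nu+iy$. The moments evolve with the matrices

$$
\hat P(N)=\int_0^1dz\,z^{N-1}P(z)J_0((1-z)\kappa),\qquad \hat P'=\hat P-A\,D[g],
$$

where $A={\rm diag}(A_i)$ and $g(u)=(1-u)^{N-1}J_0(u\kappa)$. Define

$$
W(y)=\min\{1/a,\ \max(0,\,|y|/2-\chi)\},\qquad \Omega=\{N:\ N_0-W(y)\le\nu\le N_0\}.
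$$

We bound both evolutions on $\Omega$ and then move the contour to its left edge. By symmetry we may take $y\ge0$.

*The standard kernel.* With $z=e^{-s}$ and $J=J_0(\kappa(1-e^{-s}))$,

$$
\hat P=B-A\,[\psi(N)+\gamma_E]+\int_0^\infty ds\,e^{-Ns}\left[A\,\frac{J-1}{1-e^{-s}}+J\,R\right].
$$

For $y\le2\chi$ we have $\nu=N_0$. The integral is then $O(\ln(2+\chi))$, because $|J_0(u\kappa)-1|\le\min(2,u\kappa)$.

For $y\ge2\chi$ we rotate the integration ray to $\arg s=-\pi/4$, which continues the integral analytically. We use $|J_0(\zeta)|\le e^{|{\rm Im}\,\zeta|}$ and $|J_0(\zeta)-1|\le|\zeta|e^{|{\rm Im}\,\zeta|}$, with $|{\rm Im}\,\zeta|\le\kappa|s|/\sqrt2$. Since $\nu+y-\kappa\ge N_0+y/2$ on $\Omega$, the integrand is at most

$$
C\,(\kappa+|s|^{-1/2})\,e^{-|s|(2+y/2)/\sqrt2}.
$$

Its integral is $O(1)$. The same rotation gives $|\hat f_i(N)|\le C(1+y)^{-1-\beta}$ on all of $\Omega$. On $\Omega$ we also have $|N|>1$ and $|\arg N|\le3\pi/4$, so that $\psi(N)=\ln|N|+O(1)$. Therefore

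$$
\hat P=-A\ln|N|+O(\ln(2+\chi)). \tag{12}
$$

*The improved kernel.* For $N\in\Omega$ and $u\le a$ we have $|(1-u)^{N-2}|\le(1-a)^{-1/a}\le4$. By (5), replacing $L_m$ by $1$ in $D[g]$ changes it by $O(H_m)$. Replacing $J_0$ by $1$ then changes it by $O(\ln(2+\chi))$. What remains is

$$
\int_0^a\frac{du}{u}\,[(1-u)^{N-1}-1]=-\ln\max(1,a|N|)+O(1).
$$

To check this, split the range at $\min(a,1/|N|)$. Below that point the integrand is $O(|N|)$. Above it, one integration by parts shows that the term $(1-u)^{N-1}/u$ contributes $O(1)$. We obtain

$$
\hat P'=-A\ln\min(|N|,1/a)+O\big(\ln[n(2+\chi)]\big). \tag{13}
$$

The leading terms in (12) and (13) are non-positive diagonal matrices. By Gronwall's inequality, the evolution operators $E$ and $E'$ from any scale to a higher one have norms at most $[n(2+\chi)]^C$ on $\Omega$. Together with the decay of $\hat f$, this allows us to move the contour to $\nu=N_0-W(y)$. There $|x^{-N}|=x^{-N_0}x^W$ and $\int|\hat f|\,|dN|\le C$.

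*The difference.* The part of the contour with $W=1/a$ gives the last term of (11). On the rest we have $|N|\le N_0+2\chi+3W$. Leibniz's rule gives $|g^{(n)}|\le4(2|N|+2n+\chi)^n$. By (6) and $n^n\le e^nn!$,

$$
|D[g]|\le(Ca)^n\left[1+\frac{\chi^n}{n!}+\frac{W^n}{n!}\right].
$$

We insert this in $E'-E=-\int dt\,E'\,A\,D[g]\,E$ and use $x^WW^n/n!\le[\ln(1/x)]^{-n}\le(1-x)^{-n}$. This gives the other two terms. ∎

For single $Z$ production at rapidity $Y$, take the factorized form

$$
\frac{d\sigma}{dQ^2\,dY\,d^2p_T}=\sum_{i,j}\hat\sigma_{ij}\int\frac{d^2b}{(2\pi)^2}\,e^{i\mathbf b\cdot\mathbf p_T}F_i(x_1,b)\,F_j(x_2,b), \tag{14}
$$

with $q_s>0$. The proof above also bounds $|F|$ and $|F'|$ by the prefactor in (11). Since $(Qb)^n/n!\le(Q/q_s)^ne^{q_sb}$, the error can be integrated over $b$. Let $\bar x=\max(x_1,x_2)$. Replacing $F$ by $F'$ *with the same* $\hat\sigma$ changes (14), uniformly in $p_T$, by at most

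$$
C'\,n^{C}\left[\Big(\frac{Ca}{1-\bar x}\Big)^n+\Big(\frac{CaQ}{q_s}\Big)^n+\bar x^{1/a}\right], \tag{15}
$$

where $C'$ is independent of $a$ and $m$.

At fixed $m$, the errors (11) and (15) are $O(a^{m+1})$. For $a=1/n$ they fall exponentially in $n$, while the soft emission rate is only $3A_i\ln n+O(1)$. To this accuracy there is no need to refit the input or to correct the hard process.

## IV. MC Realization of the Legendre IR-Improved Theory

As in Ref. [1], the realization consists of substituting the kernels in an existing shower algorithm. In a space-like shower only the end point $z\to1$ needs attention, because $z\ge x$. With (3), real and virtual terms are separately finite, so the unresolved remainder identified in Ref. [4] is absent. The usual backward evolution [15], guided by $F'$, then reproduces $F'$ exactly. In a time-like shower we apply the subtraction to every branching whose softer daughter is a gluon.

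We illustrate this in case F, with $\alpha_s=4\pi/[\beta_0\ln(\mu^2/\Lambda^2)]$. By (5), the total branching rates in units of $\alpha_s/2\pi$ are

$$
\Gamma_q=2C_F\Big[\ln\frac1a+2H_m\Big]-\frac32C_F,\qquad
\Gamma_G=2C_G\Big[\ln\frac1a+2H_m\Big]-\frac{\beta_0}2 . \tag{16}
$$

The no-branching probability, and the scale generated from a uniform random number $\mathcal R$, are elementary:

$$
\Delta_i(Q^2,\mu^2)=\left[\frac{\ln(\mu^2/\Lambda^2)}{\ln(Q^2/\Lambda^2)}\right]^{2\Gamma_i/\beta_0},\qquad
\mu^2=\Lambda^2\left(\frac{Q^2}{\Lambda^2}\right)^{\mathcal R^{\beta_0/2\Gamma_i}}. \tag{17}
$$

Inside the window, $u$ can be generated by rejection, using $[1-L_m(u/a)]/u\le\min\{2/u,\ m(m+1)/a\}$. All events have unit weight.

Up to $O(\epsilon)$, the rates (16) equal those of a cut-off $\epsilon=ae^{-2H_m}$. The following table compares the two methods at the common value $\epsilon=10^{-3}$. It gives the error of the $N=10$ non-singlet anomalous dimension in units of $A_q$. For the new kernels the entry is the bound $c_m\binom{9}{n}a^n$ from (6).

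| | cut-off | $m=1$ | $m=3$ | $m=5$ | $m=7$ | $m=9$ |
|---|---|---|---|---|---|---|
| $a$ | – | 0.0074 | 0.039 | 0.096 | 0.179 | 0.287 |
| error | $9\times10^{-3}$ | $3.3\times10^{-4}$ | $2.2\times10^{-6}$ | $2.5\times10^{-8}$ | $1.9\times10^{-10}$ | $0$ |

We next treat the full time-like cascade, in which every emitted parton branches again. A state is a finite list of partons with flavors $f_j$, transverse directions $\boldsymbol\xi_j\in\mathbb R^2$ and energy fractions $x_j\ge0$ that sum to one. The opening angle, in units of its initial value, is $\theta=e^{-t/2}$, where now $0\le t\le T$. The collinear cut-off $T$ is held fixed.

A parton $(f,x,\boldsymbol\xi)$ branches in flavor channel $c$ at the rate $K_c(u,x,t)\,du\,dt$. Here $u\le1/2$ is the share of the softer daughter, and $K_c$ is $\alpha_s/2\pi$ times the leading-order splitting function. The daughters have energies and directions

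$$
\big((1-u)x,\ \boldsymbol\xi-c_Ru\,\boldsymbol\theta\big),\qquad \big(ux,\ \boldsymbol\xi+(1-c_Ru)\,\boldsymbol\theta\big).
$$

The azimuth of $\boldsymbol\theta$ is uniform. We set $c_R=1$ to include recoil and $c_R=0$ to omit it. Case F is the leading-log cascade of the jet calculus [16]. In case R we take $k_T=u(1-u)xQ\theta$.

In both cases $K_c=A_f/u+O(1)$ in the soft-gluon channel and $K_c=O(1)$ in the others. We put $\eta=\int_0^TA_q\,dt>0$ and $\eta_G=\int_0^TA_G\,dt$.

In case R we need one more property. Let $r=k_0/Q\le1$. For complex $x$ within distance $r$ of $[0,1]$ we have $|{\rm Im}\,k_T|\le k_0/4$. The coupling is analytic there, with $|d\alpha_s/dk_T|\le C/k_0$. The factor $u$ in $\partial k_T/\partial x$ cancels the soft pole, so

$$
\sum_c\int_0^{1/2}du\,|\partial_xK_c|\le\lambda(t)\equiv C\,\theta/r . \tag{18}
$$

We define $M=\exp(4r\int_0^T\lambda\,dt)$, which is bounded independently of $Q$ and $T$. In case F we define $M=0$ and take any $r\in(0,1]$.

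An observable $O$ is a symmetric function of the final partons that is unchanged by adding a parton of zero energy. To measure its smoothness, choose a group of partons of total energy $x>0$ and vary only those partons, according to

$$
x_j\to x_j+u\,v_j,\quad \boldsymbol\xi_j\to\boldsymbol\xi_j+u\,\mathbf w_j,\qquad
\sum_jv_j=0,\quad\sum_j|v_j|\le2x,\quad|\mathbf w_j|\le c_R . \tag{19}
$$

We require $O$ to be $n$ times continuously differentiable along each such segment of states. We define

$$
\|O\|_0=\sup|O|,\qquad \|O\|_l=\sup\frac1{x\,l!}\left|\frac{d^lO}{du^l}\right|\quad(l\ge1),
$$

where the supremum runs over all states and segments. These norms are finite for $\sum_j\phi(x_j)$ with $\phi$ smooth and $\phi(0)=0$. They are also finite for the energy correlators

$$
\sum_{j_1,\dots,j_k}x_{j_1}\cdots x_{j_k}\,h(f_{j_1},\boldsymbol\xi_{j_1};\dots;f_{j_k},\boldsymbol\xi_{j_k}) \tag{20}
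$$

with $h$ bounded, provided that for $c_R=1$ its derivatives are bounded as well. The same holds for smooth functions of finitely many such quantities.

Let $\langle O\rangle_\epsilon$ be the mean with the cut-off $u>\epsilon$ in the soft-gluon channels. Let $\langle O\rangle'$ be the mean with the new kernels, with $a$ satisfying (8).

**Result 2.** *If $\|O\|_0,\dots,\|O\|_n$ are finite, then $\langle O\rangle=\lim_{\epsilon\to0}\langle O\rangle_\epsilon$ exists, and*

$$
|\langle O\rangle'-\langle O\rangle|\le\eta_G\,c_m\,a^{n}\,\mathcal N_n,\qquad
\mathcal N_k\equiv\|O\|_k+M\sum_{l<k}r^{\,l-k}\|O\|_l . \tag{21}
$$

*Proof.* Let $U(s,t)$ be the mean of $O$ in the $\epsilon$-cascade started from the state $s$ at time $t$. Select a parton $j$ of $s$, with energy $x$, and an azimuth. Let $g_j(u)$ be the value of $U$ just after this parton emits a gluon with share $u$. Then $g_j(0)=U(s,t)$, because a gluon of zero energy has only descendants of zero energy. We first show that, uniformly in $\epsilon$,

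$$
|g_j^{(k)}(u)|\le k!\,x\,\mathcal N_k,\qquad 1\le k\le n . \tag{22}
$$

Let $\mathcal T$ denote the later history, that is, the tree of branchings with its times, channels, shares and azimuths. Then

$$
g_j(u)=\int d\mathcal T\,\rho_u(\mathcal T)\,O_u(\mathcal T),\qquad
\rho_u=\prod_{\rm branchings}K\ \exp\Big[-\int dt'\sum_{\rm partons}\sum_c\int du'\,K_c\Big].
$$

At fixed $\mathcal T$, the descendants of the two daughters have energies $x(1-u)y_l$ and $xuy'_l$, where $\sum y_l=\sum y'_l=1$. Their directions all shift by $-c_Ru\boldsymbol\theta$. This is a variation of the form (19), so $|\partial_u^lO_u|\le l!\,x\,\|O\|_l$ for $l\ge1$. In case F the density $\rho_u$ does not depend on $u$, and (22) follows.

In case R, replace $u$ by $u+\zeta$ in $\rho$, with $\zeta$ complex and $|\zeta|\le r/x$. At any time each energy moves by at most $r$, and the sum of the displacements is at most $2r$. Let $\tilde K$ be the displaced rates. Since $K\ge0$, we have $|\tilde K|-{\rm Re}\,\tilde K\le2|\tilde K-K|$.

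Now $|\rho_{u+\zeta}|$ is the normalized density of a cascade with rates $|\tilde K|$, multiplied by

$$
\exp\Big[\int dt'\sum_{\rm partons}\sum_c\int du'\,\big(|\tilde K_c|-{\rm Re}\,\tilde K_c\big)\Big].
$$

By (18) this factor is at most $M$, so $\int|\rho_{u+\zeta}|\,d\mathcal T\le M$. Cauchy's formula gives $\int|\partial_u^l\rho_u|\,d\mathcal T\le l!\,(x/r)^lM$. Leibniz's rule and $x\le1$ then give (22).

We now follow the mean of $U(s,t)$ along the improved cascade. It equals $\langle O\rangle_\epsilon$ at $t=0$ and $\langle O\rangle'$ at $t=T$. Both cascades have bounded rates per parton and hence finite mean multiplicity, so we may differentiate this mean using the Kolmogorov equations. Only the difference of the two sets of rates survives:

$$
\langle O\rangle'-\langle O\rangle_\epsilon=\int_0^Tdt\,\Big\langle\sum_j\Big(-A_{f_j}D[g_j]+\int_0^\epsilon du\,K_{\rm soft}\,[g_j(u)-g_j(0)]\Big)\Big\rangle'_t . \tag{23}
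$$

The average is over the improved state at time $t$ and the azimuth. By (22) and $\sum_jx_j=1$, the second term is $O(\epsilon)$, whatever the multiplicity. The same identity applied to two cut-offs shows that $\langle O\rangle_\epsilon$ converges. By (6) and (22), the first term is at most $\eta_Gc_ma^n\mathcal N_n$. ∎

In case F, the bound (21) vanishes if $O$ is a polynomial of degree at most $m$ along (19). Thus *all multi-parton energy moments of total degree at most $m$ are exact*, to all orders in the coupling. For $c_R=0$ the same is true of every correlator (20) with $k\le m$, in arbitrary angular bins. Events with finitely many partons reproduce these quantities even though the uncut cascade has infinitely many.

Finally, we show that the convergence is as fast as it can be. Call $O$ *normalized analytic* if $\|O\|_l\le r^{-l}$ for all $l$. For such observables (21) gives

$$
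|\langle O\rangle'-\langle O\rangle|\le4\eta_G\,(1+nM)\left(\frac a{4r}\right)^n . \tag{24}
$$

Consider a cascade started by one quark. By a *generator* we mean any probability distribution of final states, whether or not it arises from a Markov process. Its error is its largest deviation from $\langle O\rangle$ over normalized analytic $O$. Let $\mathcal E(S)$ be the infimum of this error over all generators that leave the quark unbranched with probability at least $e^{-S}$.

**Result 3.** *In cases F and R, as $S\to\infty$,*

$$
\ln\ln\frac1{\mathcal E(S)}=\frac S{2\eta}+O(1), \tag{25}
$$

*and the kernels (3) attain this rate.*

*Proof.* Fix $a\le r$ satisfying (8). By (5), the improved cascade has Sudakov exponent $2\eta\ln m+O(1)$. We may therefore choose $m\ge c\,e^{S/2\eta}$, and (24) gives $\mathcal E(S)\le\exp(-c'e^{S/2\eta})$ for large $S$.

For the converse we adapt the classical Chebyshev-Markov method of bounding a point mass by moments [13]. Let $x_{\max}$ be the largest final energy fraction in the $\epsilon$-cascade, and let $\epsilon\le y\le1/2$. If $x_{\max}>1-y$, the line that follows the harder daughter has had no branching with $u\ge y$. The rate of such branchings is at least $A_q\ln(1/y)-C$, since $A_G\ge A_q$. Hence there is a constant $C_0$ such that, for all $y>0$,

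$$
{\rm Prob}(x_{\max}>1-y)\le C_0\,(y^\eta+\epsilon^\eta). \tag{26}
$$

Fix an integer $k\ge2\eta$. For an integer $\ell\ge1$, define

$$
O=\sum_j\phi(x_j),\qquad \phi(x)=x\left(\frac{\sin\ell\vartheta}{\ell\sin\vartheta}\right)^{2k},\qquad x=\cos^2\vartheta .
$$

The function $\phi$ is a polynomial of degree at most $k\ell$. It satisfies $\phi(1)=1$ and $0\le\phi\le1$ on $[0,1]$. Because $\sum_jx_j=1$, we have $O\le\min\{1,[\ell^2(1-x_{\max})]^{-k}\}$. Writing the mean as $\int_0^1dv\,{\rm Prob}(O>v)$ and letting $\epsilon\to0$ in (26), we find

$$
\langle O\rangle\le C_0\,\ell^{-2\eta}\int_0^1dv\,v^{-\eta/k}\le2C_0\,\ell^{-2\eta}.
$$

Choose $\ell=\lceil(4C_0e^S)^{1/2\eta}\rceil$, so that $\langle O\rangle\le e^{-S}/2$. Any admissible generator gives a mean of at least $e^{-S}$, because $O\ge0$ always and $O=1$ for the unbranched quark. Its deviation on $O$ is thus at least $e^{-S}/2$.

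It remains to normalize $O$. By Bernstein's inequality, a polynomial of degree $d$ bounded by $1$ on $[-1,1]$ is bounded at complex $\zeta$ by $\max_\pm|\zeta\pm\sqrt{\zeta^2-1}|^d$. With $\zeta=2x-1$, this gives $|\phi|\le7^{k\ell}$ within unit distance of $[0,1]$. Cauchy's formula and (19) then give $\|O\|_l\le2\cdot7^{k\ell}$ for every $l$. So $O/(2\cdot7^{k\ell})$ is normalized analytic, and

$$
\mathcal E(S)\ge\tfrac14\,e^{-S}\,7^{-k\ell}\ge\exp(-Ce^{S/2\eta}). \qquad∎
$$

The events also stay small. Each parton branches at a rate of at most $A_G[\ln(1/a)+2H_m]+C$, so the mean multiplicity is at most $C(m^2/a)^{\eta_G}$. By (24), an error $\delta$ is reached with $O(\ln^{2\eta_G}(1/\delta))$ partons on average.

## V. Conclusions

The kernels (3) keep the practical advantage of HERWIRI: a substitution in an existing shower gives unit-weight events with no soft cut-off. In addition they preserve the standard theory, with the same input densities and hard cross sections, up to an error $O(a^{m+1})$ of freely chosen order. The worst error on analytic observables falls doubly exponentially with the Sudakov exponent. No generator with non-negative weights and the same no-emission probability can improve the rate (25).

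These results have definite limits. The collinear cut-off is retained, and hadronization is not treated. Result 1 holds for higher-order kernels, but we have proved non-negativity only for the leading-order kernels in cases F and R. Gluons inside the window represent the combined effect of soft radiation, so their number and individual spectrum are not predictions. Result 2 does not cover observables with sharp cuts on parton energies. We have not implemented the kernels in an event generator, and we make no claim about the comparison with Tevatron data in Ref. [1].
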